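\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}

\title{On lead changes of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\footnotetext{\noindent
\emph{2020 Mathematics Subject Classification:} 60G52, 60G50, 60G70\\
\emph{Key words and phrases:} Stable process, running maximum, persistence exponent}

\begin{abstract}
We determine the persistence exponent $\beta$ for the order of the running maxima of two
independent copies of a strictly stable process. For L\'evy flights it had been estimated
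by simulation by Ben-Naim, Krapivsky and Randon-Furling. We show that $\beta$ is the root
of an explicit equation, and that the probability of exactly $k$ lead changes up to time
$t$ is asymptotic to $Ct^{-\beta}(\lambda\log t)^k/k!$ with an explicit $\lambda$.
The exponent is the same for all random walks attracted to the process. We also prove that
the mean number of lead changes in $n$ steps is $\pi^{-1}\log n+O(1)$ for every symmetric
continuous step distribution.
\end{abstract}

\section{Introduction}
Let $X$ and $Y$ be independent copies of a strictly stable process, started at $0$, with
$$
\EE e^{i\xi X_t}=\exp\left[-t|\xi|^\alpha e^{i\pi\alpha(1/2-\rho)\sgn\xi}\right].
$$
Here $\alpha\in(0,2]$ and $\rho=\PP(X_1>0)\in(0,1)$ satisfy $\alpha\rho\le1$ and
$\alpha(1-\rho)\le1$. We write $\oX_t=\sup_{s\le t}X_s$, give $X$ a head start $g>0$, and put
$$
\Delta_t=g+\oX_t-\oY_t .
$$
The times of the \emph{lead changes} and their number are defined by $\sigma_0=0$ and
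\begin{equation}\label{eq:def}
\sigma_{k+1}=\inf\{t>\sigma_k\colon(-1)^k\Delta_t<0\},\qquad
N_t=\#\{k\ge1\colon\sigma_k\le t\}.
\end{equation}

How fast does $\PP(N_t=0)$ decay? For Brownian motion, Ben-Naim and Krapivsky \cite{BK}
found the rate $t^{-1/4}$. Randon-Furling \cite{RF} explained it by observing that the
difference of the passage times of the two particles is a L\'evy process in the level
variable. Positive jumps destroy this property. Symmetric L\'evy flights were considered
by Ben-Naim, Krapivsky and Randon-Furling \cite{BKR}. On the basis of scaling arguments and
simulations they stated that $\PP(N_t\le k)$ behaves like $t^{-\beta}(\log t)^k$, with an
exponent $\beta$ that varies with $\alpha$ and that they obtained numerically. They also
gave evidence that $\EE N_t\sim\pi^{-1}\log t$ whatever the symmetric jump distribution.
To our knowledge, $\beta$ has not been determined for any of the above processes that has
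positive jumps.

We solve this problem for all $(\alpha,\rho)$. For $\rho-1<\RE z<\rho$ let
\begin{equation}\label{eq:r}
\begin{split}
\Lambda(z)&=\int_0^\infty
\frac{\sinh((2z+1-2\rho)u)\,\cosh((2\rho-1/\alpha)u)}{\cosh u\,\cosh(u/\alpha)}\,\frac{du}{u},\\
r(z)&=e^{\Lambda(z)}\tan\frac{\pi z}{2}.
\end{split}
\end{equation}
Theorem \ref{thm:main} identifies $\beta$ as the only root of $r(z)=1$ in $(0,\rho)$ and
gives the asymptotics of $\PP(N_t=k)$ for each $k$. For the Cauchy process,
$\beta\approx0.307$. We deduce that in the symmetric case $\beta$ decreases strictly with
$\alpha$ (Corollary \ref{cor:sym}), and we obtain a central limit theorem for $N_t$
(Corollary \ref{cor:clt}). The last part of the article concerns discrete time, which is
the setting of \cite{BKR}. Theorem \ref{thm:rw} extends the exponent $\beta$, though not the
logarithmic factors, to the whole strict domain of attraction, and Proposition
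\ref{prop:mean} proves the $\pi^{-1}\log n$ law.

The results on $\beta$ rest on Proposition \ref{prop:G}, a closed formula for the Mellin
transform of the distance between the particles at a lead change. We write this transform
as a quotient of two potentials, a device used by Profeta and Simon \cite{PS} for
integrated stable processes. Our potentials are multiplicative convolutions built from the
exit time from a half-line, whose Mellin transform was found by Kuznetsov \cite{Kuz}.
They turn out to be the sum and the difference of two hyperbolic Askey--Wilson integrals.

\section{Mellin transform and the gap at a lead change}
Throughout we put
$$
A=\alpha\rho,\qquad Q=1+\alpha,\qquad \varepsilon=\min(\alpha-A,1/2).
$$
Note that $A\le1$ and $A<\alpha$, so that $2A<Q$.

We first recall the hyperbolic gamma function $\gamma$ with periods $1$ and $\alpha$, which
is the reciprocal of the double sine function $S_2$ (see \cite{KK}, \cite{R1}). For
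$0<\RE x<Q$,
\begin{equation}\label{eq:gamma}
\log\gamma(x)=\int_0^\infty\left(\frac{2x-Q}{\alpha t}
-\frac{\sinh((x-Q/2)t)}{2\sinh(t/2)\sinh(\alpha t/2)}\right)\frac{dt}{t}.
\end{equation}
It extends to a meromorphic function without poles in $\RE x>0$. With the convention
$\gamma(x\pm y)=\gamma(x+y)\gamma(x-y)$, it has the following properties.

\smallskip
(G1) $\gamma(x+1)=2\sin(\pi x/\alpha)\gamma(x)$, \ $\gamma(x+\alpha)=2\sin(\pi x)\gamma(x)$,
and $\gamma(x)\gamma(Q-x)=1$.

(G2) $|\gamma(x+iy)|\sim e^{\pi|y|(x-Q/2)/\alpha}$ as $y\to\pm\infty$, locally uniformly in
$x\in\RR$.

(G3) If $a_1,\dots,a_4>0$ and $a_1+\dots+a_4<Q$, then
$$
\int_{i\RR}\frac{\prod_{j=1}^4\gamma(a_j\pm y)}{\gamma(\pm2y)}\,\frac{dy}{i}
=2\sqrt\alpha\;\frac{\prod_{j<k}\gamma(a_j+a_k)}{\gamma(a_1+\dots+a_4)}.
$$
Formula (G3) is the hyperbolic Askey--Wilson integral of Ruijsenaars \cite{R2} and Stokman
\cite{St}; see \cite[Section 8]{SS} for this normalization.

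Let $\tau=\inf\{t\colon X_t>1\}$. It has the law of $\oX_1^{\,-\alpha}$, which is absolutely
continuous. Written in terms of $\gamma$, Theorem 8 of \cite{Kuz} states that
\begin{equation}\label{eq:tau}
\EE\tau^z=\frac{\Gamma(1+z)}{\Gamma(1+\alpha z)}\,
\frac{\gamma(1+\alpha z)\gamma(A-\alpha z)}{\gamma(1)\gamma(A)},\qquad -1<\RE z<\rho.
\end{equation}
(That paper uses the Barnes function $G(x;\alpha)$, and
$\gamma(x)=(2\pi)^{x-Q/2}G(Q-x;\alpha)/G(x;\alpha)$. Compare also \cite[Theorems 1 and 3]{KK}.
The cases $\alpha=1$ and $\alpha=2$ follow because the law of $\oX_1$ is continuous in
$(\alpha,\rho)$.)

The function $r$ is related to $\gamma$ through
$$
R(x)=\frac{\gamma(x+1/2)\,\gamma(x+\alpha/2)}{\gamma(x)\,\gamma(x+Q/2)}.
$$
\begin{lem}\label{lem:r}
The function $r$ is holomorphic in the strip $\rho-1<\RE z<\rho$. For $0<z<\rho$ and
$a=\alpha z/2$ we have $r'(z)>0$ and
\begin{equation}\label{eq:rR}
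r(z)=\frac{\tan(\pi a)\tan(\pi a/\alpha)}{R(a)R(A-a)}.
\end{equation}
There is exactly one $\beta\in(0,\rho)$ such that $r(\beta)=1$.
\end{lem}
\begin{proof}
In the strip, $|2\RE z+1-2\rho|+|2\rho-1/\alpha|<1+1/\alpha$. So the integrand in
\eqref{eq:r} decays exponentially and $r$ is holomorphic. For real $z$ we have
$\Lambda'(z)>0$, hence $r'>0$ on $(0,\rho)$. By (G1),
\begin{equation}\label{eq:Rfe}
R(x)R(x+1/2)=\tan(\pi x/\alpha),\qquad R(x)R(x+\alpha/2)=\tan(\pi x),
\end{equation}
and by \eqref{eq:gamma},
$$
\log R(x)=\int_0^\infty\frac{\sinh((x-Q/4)t)}{2\cosh(t/4)\cosh(\alpha t/4)}\,\frac{dt}{t},
\qquad 0<x<Q/2.
$$
Thus $R$ is strictly increasing on $(0,Q/2)$ and $R(x)R(Q/2-x)=1$. Consequently the right
side of \eqref{eq:rR} equals $\tan(\pi z/2)/(R(1/2-a)R(A-a))$. Adding the two integrals and
substituting $t=4u/\alpha$, we get $\log R(1/2-a)+\log R(A-a)=-\Lambda(z)$. This proves
\eqref{eq:rR}. Finally $r(0)=0$, while \eqref{eq:rR} and \eqref{eq:Rfe} give
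$$
\lim_{z\uparrow\rho}r(z)=\lim_{a\uparrow A/2}R(a+1/2)R(a+\alpha/2)>R(1/2)R(\alpha/2)=1.
\eqno\qedhere
$$
\end{proof}

Now take $g=1$ and write $\sigma=\sigma_1$. Equivalently,
$\sigma=\inf\{t\colon Y_t>1+\oX_t\}$. On $\{\sigma<\infty\}$ right continuity gives
$Y_\sigma\ge1+\oX_\sigma$, whereas $Y_t\le1+\oX_\sigma$ for $t<\sigma$. Hence
$Y_\sigma=\oY_\sigma$, and the \emph{gap}
$$
G=Y_\sigma-1-X_\sigma
$$
is nonnegative. By the strong Markov property, $X^*_s=Y_{\sigma+s}-Y_\sigma$ and
$Y^*_s=X_{\sigma+s}-X_\sigma$ form a copy of $(X,Y)$ independent of the past. We have
$$
-\Delta_{\sigma+s}=\min\left(Y_\sigma-1-\oX_\sigma+\overline{X^*_s},\;
G+\overline{X^*_s}-\overline{Y^*_s}\right).
$$
Since $0$ is regular for $(0,\infty)$, the first entry is positive for $s>0$. Therefore
\begin{equation}\label{eq:restart}
\sgn(-\Delta_{\sigma+s})=\sgn\left(G+\overline{X^*_s}-\overline{Y^*_s}\right),\qquad s>0.
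\end{equation}
In words, the race starts afresh with the roles exchanged and with head start $G$.

\begin{prop}\label{prop:G}
Almost surely $\sigma<\infty$ and $G>0$. We have
\begin{equation}\label{eq:G}
\EE G^{\alpha z}=\frac{1+r(z)}{1-r(z)},\qquad -\varepsilon/\alpha<z<\beta,
\end{equation}
and $\EE G^{\alpha\beta}=\infty$.
\end{prop}
\begin{proof}
In Steps 1--3 we fix $\theta\in(-\varepsilon,0)$. The letters $c_1,c_2,c_3$ denote positive
finite constants that depend only on $\alpha,\rho,\theta$.

\emph{Step 1. Two potentials.}
Let $L^X$ and $L^Y$ be the local times of $X$ and $Y$ at their suprema, and define a measure
$U$ on $(0,\infty)^2$ by
$$
\int f\,dU=\EE\int_0^\infty f(t,\oX_t)\,dL^X_t .
$$
Its Laplace transform is $1/\kappa(q,\xi)$, where $\kappa$ is the exponent of the ladder
process \cite[Chapters VI and VIII]{Ber}. We normalize the local time so that
$\kappa(q,0)=q^\rho$. Since $\kappa(c^\alpha q,c\xi)=c^A\kappa(q,\xi)$, the measure $U$ is
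homogeneous of degree $A$ under $(t,x)\mapsto(c^\alpha t,cx)$. So there is a measure $\nu$
on $(0,\infty)$ such that
\begin{equation}\label{eq:nu}
\int f\,dU=\int_0^\infty\!\!\int_0^\infty f(sx^\alpha,x)\,x^{A-1}\,dx\,\nu(ds).
\end{equation}
Put
$$
\varphi(t,x)=\EE\left[(x-X_t)^{\theta-A};\,\oX_t<x\right],\qquad
k(w)=\int_0^\infty\varphi(sw^\alpha,1)\,\nu(ds).
$$
Both functions are strictly positive, and
$\varphi(t,x)=x^{\theta-A}\varphi(t/x^\alpha,1)$. For $g\ge0$ define
\begin{align*}
V_+(g)&=\EE\int_0^\infty\ind_{\{\oY_t<g+\oX_t\}}(g+\oX_t-Y_t)^{\theta-A}\,dL^X_t,\\
V_-&=\EE\int_0^\infty\ind_{\{1+\oX_t<\oY_t\}}(\oY_t-1-X_t)^{\theta-A}\,dL^Y_t.
\end{align*}
By independence, $V_+(g)=\int\varphi(t,x+g)\,U(dt,dx)$ and
$V_-=\int_{x>1}\varphi(t,x-1)\,U(dt,dx)$. It follows from \eqref{eq:nu} that
$V_+(g)=g^\theta V_+(1)$ for $g>0$ and that $V_+(0)=\infty$. The substitutions
$w=x/(x\pm1)$ give
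\begin{equation}\label{eq:V}
V_+(1)=\int_0^1\frac{w^{A-1}k(w)}{(1-w)^{1+\theta}}\,dw,\qquad
V_-=\int_1^\infty\frac{w^{A-1}k(w)}{(w-1)^{1+\theta}}\,dw.
\end{equation}
Times $t<\sigma$ do not contribute to $V_-$. Since $Y_\sigma=\oY_\sigma$, the process
$L^Y_{\sigma+s}-L^Y_\sigma$ is the local time of $X^*$ at its supremum, and
$\oY_{\sigma+s}-1-X_{\sigma+s}=G+\overline{X^*_s}-Y^*_s$. So \eqref{eq:restart} yields the
following identity in $[0,\infty]$:
\begin{equation}\label{eq:quot}
V_-=\EE\left[V_+(G);\,\sigma<\infty\right].
\end{equation}

\emph{Step 2. The Mellin transform of $k$.}
At an independent exponential time of rate $q$, the supremum of $X$ has Laplace transform
$q^\rho/\kappa(q,\xi)$. Inverting in both variables, we get
$$
\PP(\tau>t)=\frac1{\Gamma(1-\rho)}\int_{(0,t)}(t-s)^{-\rho}\,U(ds\times(0,1]).
$$
We integrate this against $t^{z-1}dt$ and use \eqref{eq:nu}. The result is
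\begin{equation}\label{eq:Mnu}
\int_0^\infty s^{z-\rho}\,\nu(ds)=\frac{\alpha\,\Gamma(1-z)}{\Gamma(\rho-z)}\,\EE\tau^z,
\qquad 0<\RE z<\rho.
\end{equation}
Next let $\eta=(\theta-A)/\alpha\in(-1,0)$. The Markov property and scaling show that
$\EE[(\tau-t)^\eta;\tau>t]=\varphi(t,1)\,\EE\tau^\eta$. Therefore
\begin{equation}\label{eq:Mphi}
\int_0^\infty t^{p-1}\varphi(t,1)\,dt
=c_1\frac{\Gamma(p)}{\Gamma(1+p+\eta)}\,\EE\tau^{p+\eta},\qquad 0<\RE p<\rho.
\end{equation}
For real exponents both computations follow from Tonelli's theorem, and this gives absolute
convergence for complex ones. Let $\RE v=A/2$. We apply \eqref{eq:Mnu} and \eqref{eq:Mphi}
with $z=v/\alpha$ and $p=\rho-z$:
$$
\int_0^\infty w^{A-v-1}k(w)\,dw
=c_1\,\Gamma(1-z)\,\EE\tau^{z}\;
\frac{\EE\tau^{(\theta-v)/\alpha}}{\Gamma(1+(\theta-v)/\alpha)}.
$$
By (G1) and Euler's reflection formula,
$\Gamma(1-z)\Gamma(1+z)\gamma(1+v)=2\pi z\,\gamma(v)$. Inserting \eqref{eq:tau} we arrive at
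\begin{equation}\label{eq:Mk}
\int_0^\infty w^{A-v-1}k(w)\,dw=\frac{c_2\,H_\theta(v)}{\Gamma(v)\Gamma(1+\theta-v)},
\end{equation}
where
$$
H_\theta(v)=\gamma(v)\,\gamma(A-v)\,\gamma(1+\theta-v)\,\gamma(A-\theta+v).
$$
By (G2), as $|\IM v|\to\infty$,
\begin{equation}\label{eq:decay}
e^{\pi|\IM v|}\,|H_\theta(v)|=O\left(e^{-\pi(Q-2A)|\IM v|/\alpha}\right),
\end{equation}
locally uniformly in $\RE v$ and in complex $\theta$.

\emph{Step 3. Inversion.}
By \eqref{eq:decay} and Stirling's formula, the right side of \eqref{eq:Mk} is integrable
on the line $\RE v=A/2$. We invert the Mellin transform and substitute the result in
\eqref{eq:V}. As $\theta<0$ and $0<A/2<1+\theta$, the integrals
$$
\int_0^1\frac{w^{v-1}\,dw}{(1-w)^{1+\theta}}=\frac{\Gamma(-\theta)\Gamma(v)}{\Gamma(v-\theta)},
\qquad
\int_1^\infty\frac{w^{v-1}\,dw}{(w-1)^{1+\theta}}
=\frac{\Gamma(-\theta)\Gamma(1+\theta-v)}{\Gamma(1-v)}
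$$
converge absolutely, and Fubini's theorem applies. The reflection formula then gives
$V_+(1)=c_3I_+(\theta)$ and $V_-=c_3I_-(\theta)$, where
$$
I_+(\theta)=\int_{A/2+i\RR}\!\!H_\theta(v)\sin(\pi(v-\theta))\,\frac{dv}{i},\qquad
I_-(\theta)=\int_{A/2+i\RR}\!\!H_\theta(v)\sin(\pi v)\,\frac{dv}{i}.
$$
In particular $V_+(1)$ and $V_-$ are finite. Since $V_+(0)=\infty$, we see from
\eqref{eq:quot} that $G>0$ a.s.\ on $\{\sigma<\infty\}$, and that
\begin{equation}\label{eq:II}
\EE[G^\theta;\sigma<\infty]=I_-(\theta)/I_+(\theta),\qquad -\varepsilon<\theta<0.
\end{equation}

\emph{Step 4. Evaluation of the quotient.}
By \eqref{eq:decay}, the functions $I_\pm$ are holomorphic in $-\varepsilon<\RE\theta<A$.
We compute them for $\theta\in(0,A)$. Put $a=\theta/2$ and $b=A-a$, and move the contour to
$v=a+y$, $y\in i\RR$. All arguments of $\gamma$ keep positive real parts, so no pole is
crossed. By (G1),
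$$
H_\theta(a+y)=2\sin(\pi(a-y)/\alpha)\,\Phi(y),\qquad \Phi(y)=\gamma(a\pm y)\gamma(b\pm y).
$$
The function $\Phi$ is even. Expanding the sines and dropping the odd terms, we find
\begin{equation}\label{eq:IJ}
I_\pm(\theta)=\mp2\sin(\pi a)\sin(\pi a/\alpha)\,J_c-2\cos(\pi a)\cos(\pi a/\alpha)\,J_s,
\end{equation}
where
$$
J_c=\int_{i\RR}\Phi(y)\cos(\pi y)\cos\frac{\pi y}\alpha\,\frac{dy}{i},\qquad
J_s=\int_{i\RR}\Phi(y)\sin(\pi y)\sin\frac{\pi y}\alpha\,\frac{dy}{i}.
$$
Both integrals are instances of (G3). Indeed, (G1) gives $\gamma(Q/2\pm y)=1$ and
\begin{gather*}
\frac1{\gamma(\pm y)}=-4\sin(\pi y)\sin\frac{\pi y}{\alpha},\\
\frac1{\gamma(1/2\pm y)}=2\cos(\pi y),\qquad
\frac1{\gamma(\alpha/2\pm y)}=2\cos\frac{\pi y}\alpha.
\end{gather*}
We apply (G3) with the parameters $(a,b,1/2,\alpha/2)$ and with $(a,b,0,Q/2)$. In both
cases their sum is $A+Q/2<Q$. The second case is the limit of $(a,b,\delta,Q/2)$ as
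$\delta\downarrow0$. Dominated convergence applies by (G2) and by the bound
$$
0<\gamma(\delta\pm y)\le\frac{|\gamma(1+\delta+y)|^2}{4|\sin(\pi y/\alpha)|^2},
\qquad y\in i\RR,
$$
whose singularity at $0$ is cancelled by $1/\gamma(\pm2y)$. With
$d=2\sqrt\alpha\,\gamma(A)\gamma(Q/2)/\gamma(A+Q/2)$ we obtain
\begin{align*}
-4J_s&=d\,\gamma(a+1/2)\,\gamma(a+\alpha/2)\,\gamma(b+1/2)\,\gamma(b+\alpha/2),\\
4J_c&=d\,\gamma(a)\,\gamma(a+Q/2)\,\gamma(b)\,\gamma(b+Q/2).
\end{align*}
Hence $J_s=-R(a)R(b)J_c$. Together with \eqref{eq:IJ} and \eqref{eq:rR}, this gives
$$
(1-r(\theta/\alpha))\,I_-(\theta)=(1+r(\theta/\alpha))\,I_+(\theta).
$$
By analyticity the identity holds on the whole interval $(-\varepsilon,A)$.

\emph{Step 5. Conclusion.}
By \eqref{eq:II}, $\EE[G^{\alpha z};\sigma<\infty]$ equals the right side of \eqref{eq:G}
for $-\varepsilon/\alpha<z<0$. Letting $z\uparrow0$ we get $\PP(\sigma<\infty)=1$. The
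abscissa of convergence of the Laplace transform of a positive measure is a singular point
of that transform \cite[Chapter II, Theorem 5b]{Wid}. By Lemma \ref{lem:r}, the function
$(1+r)/(1-r)$ is holomorphic near every point of $[0,\beta)$ and tends to $\infty$ as
$z\uparrow\beta$. The remaining assertions follow.
\end{proof}

\noindent{\bf Remark.}
If $X$ has no positive jumps, then $A=1$, and \eqref{eq:Rfe} reduces the right side of
\eqref{eq:G} to $\sin(\pi\rho/2)/\sin(\pi(\rho/2-z))$. Thus $\beta=1/(2\alpha)$, which for
$\alpha=2$ is the value found in \cite{BK} and \cite{RF}.
\medskip

Scaling and repeated use of \eqref{eq:restart} now describe all the lead changes.
\begin{cor}\label{cor:renewal}
For every $g>0$ there are independent copies $(\sigma^{(j)},G_j)$ of $(\sigma,G)$ such that
$$
\sigma_k=g^\alpha\sum_{j=1}^k(G_1\cdots G_{j-1})^\alpha\,\sigma^{(j)},\qquad k\ge1.
$$
\end{cor}

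\section{Persistence exponent and applications}
We are ready to state our main result.
\begin{thm}\label{thm:main}
Let $\beta$ be the root of $r(z)=1$ in $(0,\rho)$ and let $\lambda=2/r'(\beta)$. There is a
constant $C_{\alpha,\rho}\in(0,\infty)$ such that for all $g>0$ and $k=0,1,2,\dots$
\begin{equation}\label{eq:main}
\PP(N_t=k)\sim\PP(N_t\le k)\sim
C_{\alpha,\rho}\,g^{\alpha\beta}\,t^{-\beta}\,\frac{(\lambda\log t)^k}{k!},\qquad t\to\infty.
\end{equation}
\end{thm}

The proof uses the Kesten--Goldie theorem \cite[Theorem 4.1]{Gol} in the following form.
Let $\xi,\zeta\ge0$ satisfy $0<\EE\xi^\beta<\infty$, $\EE\zeta^\beta=1$ and
$\EE\zeta^\beta\log^+\zeta<\infty$, and let the law of $\log\zeta$ given $\zeta>0$ be
non-arithmetic. If $Z$ is independent of $(\xi,\zeta)$ and $Z\stackrel d=\xi+\zeta Z$, then
$t^\beta\,\PP(Z>t)$ has a limit in $(0,\infty)$.

\begin{proof}
By scaling we may take $g=1$. We cut the race into stages. Fix $h>0$ and put
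\begin{gather*}
T=\inf\{t>h\colon X_t>\oX_h\},\qquad D=\sup_{t\le T}\,(|X_t|+|Y_t|),\\
B=(1+X_T-Y_T)\ind_{\{\sigma>T\}}.
\end{gather*}
If $T>t>h$, then the supremum of $X$ over $[0,t]$ is reached by time $h$. So the generalized
arcsine law \cite[Chapter VI]{Ber} gives $\PP(T>t)\le Ct^{-\rho}$. Let $0<\theta<A$. We
bound $D$ by the sum of the maximal displacements over $[0,h]$ and over those intervals
$[2^jh,2^{j+1}h]$ for which $T>2^jh$. Since $\theta<\min(1,\alpha)$, subadditivity of
$x^\theta$ and independence of increments give
\begin{equation}\label{eq:D}
\EE D^\theta\le C+C\sum_{j\ge0}\PP(T>2^jh)\,2^{j\theta/\alpha}<\infty.
\end{equation}
Note that $0\le B\le1+D$, and that $G\le D$ on $\{\sigma\le T\}$. Also
$\PP(\sigma\le T)\ge\PP(Y_h>1+\oX_h)>0$. Given $X$, the variable $Y_T$ has a density. Hence
$B>0$ a.s.\ on $\{\sigma>T\}$, and the law of $B$ is absolutely continuous on $(0,\infty)$.

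Since $X_T=\oX_T$, on $\{\sigma>T\}$ the race starts afresh at time $T$ with head start $B$.
Therefore
\begin{equation}\label{eq:rde}
\sigma\stackrel d=\min(\sigma,T)+B^\alpha\sigma',\qquad
G^\alpha\stackrel d=G^\alpha\ind_{\{\sigma\le T\}}+B^\alpha(G')^\alpha,
\end{equation}
where $(\sigma',G')$ is a copy of $(\sigma,G)$ independent of $(X,Y)$. The number of stages
up to the lead change is geometric, and summing over it we obtain
$$
\EE G^\theta=\EE[G^\theta;\sigma\le T]\sum_{j\ge0}(\EE B^\theta)^j,\qquad 0<\theta<A.
$$
The first factor is positive and finite, and $\EE B^\theta$ is finite, convex and continuous
on $(0,A)$. By Proposition \ref{prop:G} the left side is finite exactly when
$\theta<\alpha\beta$, and $\alpha\beta<A$. We conclude that
\begin{equation}\label{eq:B}
\sgn\left(\EE B^\theta-1\right)=\sgn(\theta-\alpha\beta),\qquad 0<\theta<A.
\end{equation}
As $\beta<\rho$, the Kesten--Goldie theorem applies to both equations in \eqref{eq:rde}:
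$$
\PP(\sigma>t)\sim C_{\alpha,\rho}\,t^{-\beta},\qquad \PP(G^\alpha>t)\sim C't^{-\beta}.
$$
The second relation implies $\EE G^{\alpha z}\sim\beta C'/(\beta-z)$ as $z\uparrow\beta$.
Comparison with \eqref{eq:G} shows that $\beta C'=\lambda$. Hence
\begin{equation}\label{eq:trunc}
\EE[G^{\alpha\beta};\,G^\alpha\le x]\sim\lambda\log x,\qquad x\to\infty.
\end{equation}

Suppose that $Z\ge0$ is independent of $G$ and that $\PP(Z>t)\sim c\,t^{-\beta}(\log t)^k$.
Fix a large $K$. The events $\{G^\alpha\le1\}$ and $\{G^\alpha>t/K\}$ contribute
$O(t^{-\beta}(\log t)^k)$ to $\PP(G^\alpha Z>t)$. Up to a factor that tends to $1$ as
$K\to\infty$, uniformly in $t$, the remaining part equals
$$
c\,t^{-\beta}\,\EE\left[G^{\alpha\beta}\left(\log(t/G^\alpha)\right)^k;\,1<G^\alpha\le t/K\right].
$$
By \eqref{eq:trunc} and integration by parts we get
$$
\PP(G^\alpha Z>t)\sim\frac{c\lambda}{k+1}\,t^{-\beta}(\log t)^{k+1}.
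$$
By Corollary \ref{cor:renewal} and induction, $\PP(\sigma_{k+1}-\sigma_k>t)$ is asymptotic
to the right side of \eqref{eq:main}, and $\PP(\sigma_k>t)$ is of smaller order. For
$0<\delta<1$,
$$
\PP(\sigma_{k+1}-\sigma_k>t)\le\PP(\sigma_{k+1}>t)
\le\PP(\sigma_{k+1}-\sigma_k>(1-\delta)t)+\PP(\sigma_k>\delta t).
$$
Since $\{N_t\le k\}=\{\sigma_{k+1}>t\}$, the theorem follows on letting $t\to\infty$ and
then $\delta\downarrow0$.
\end{proof}

For the L\'evy flights of \cite{BKR} the equation becomes simpler.
\begin{cor}\label{cor:sym}
If $X$ is symmetric, then $\beta=\beta(\alpha)$ is the only solution in $(0,1/2)$ of
\begin{equation}\label{eq:sym}
\log\cot\frac{\pi\beta}{2}
=\int_0^\infty\sinh(2\beta u)\left(1-\tanh u\,\tanh\frac u\alpha\right)\frac{du}{u}.
\end{equation}
The function $\beta(\alpha)$ is continuous and strictly decreasing on $(0,2]$, and
$\beta(2)=1/4$. The values $\beta_1=\beta(1)$ and $\beta_0=\beta(0+)$ are determined by
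$$
\log\cot\frac{\pi\beta_1}{2}=\frac2\pi\int_0^{\pi\beta_1}\frac{u\,du}{\sin u},\qquad
\beta_0\,\Gamma\Big(\frac{1-\beta_0}{2}\Big)^2=2\,\Gamma\Big(1-\frac{\beta_0}{2}\Big)^2.
$$
\end{cor}
\begin{proof}
Equation \eqref{eq:sym} is $r(\beta)=1$ for $\rho=1/2$. Its left side decreases in $\beta$.
Its right side is continuous and strictly increasing in both $\beta$ and $\alpha$. This gives
continuity and monotonicity. The value $\beta(2)$ was found in the remark above. For
$\alpha=1$,
$$
\Lambda'(z)=2\int_0^\infty\frac{\cosh(2zu)}{\cosh^2u}\,du=\frac{2\pi z}{\sin(\pi z)}.
$$
As $\alpha\downarrow0$, the derivative $\Lambda'(z)$ decreases to
$$
\int_0^\infty\frac{2\cosh(zs)}{e^s+1}\,ds
=\frac{d}{dz}\log\frac{\Gamma(1+z/2)\,\Gamma((1-z)/2)}{\Gamma(1-z/2)\,\Gamma((1+z)/2)}.
$$
We integrate, using $\Lambda(0)=0$. In the second case the reflection formula shows that
$r(z)\to\frac z2\,\Gamma((1-z)/2)^2/\Gamma(1-z/2)^2$.
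\end{proof}

\noindent{\bf Remark.} Numerically, $\beta_1\approx0.307$ and $\beta_0\approx0.345$.
\medskip

The behaviour of $r$ near $0$ governs the typical number of lead changes.
\begin{cor}\label{cor:clt}
Let $\mu=\pi e^{\Lambda(0)}$. As $t\to\infty$, the variable
$(N_t-\mu^{-1}\log t)/\sqrt{\log t}$ converges in law to a centred normal variable with
variance $2\Lambda'(0)/\mu^2$. We have $\mu=\pi$ if and only if $X$ is symmetric.
\end{cor}
\begin{proof}
By \eqref{eq:G}, $\log\EE G^{\alpha z}=\mu z+\mu\Lambda'(0)z^2+O(z^3)$. So $\log G^\alpha$
has mean $\mu$ and variance $2\mu\Lambda'(0)$. Reversing the order of the pairs in Corollary
\ref{cor:renewal}, we get
$$
\frac{\sigma_k}{(gG_1\cdots G_k)^\alpha}\stackrel d=
\sum_{j=1}^k\frac{\sigma^{(j)}}{(G_1\cdots G_j)^\alpha}.
$$
The right side has a positive finite limit, because $\mu>0$ and $\EE\log^+\sigma<\infty$.
Thus $\log\sigma_k-\sum_{j\le k}\log G_j^\alpha$ is tight, and $(\log\sigma_k-\mu k)/\sqrt k$
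is asymptotically normal with variance $2\mu\Lambda'(0)$. The limit theorem follows from
$\{N_t<k\}=\{\sigma_k>t\}$. Finally, $\Lambda(0)$ has the sign of $1-2\rho$.
\end{proof}

\subsection{Random walks attracted to a stable law}
Let $S$ and $S'$ be independent copies of a random walk started at $0$, with running maxima
$M_n=\max_{0\le j\le n}S_j$ and $M'_n$. For $g\ge0$ we put $\Delta_n=g+M_n-M'_n$. From now on
$\sigma_k$ and $N_n$ are given by \eqref{eq:def} in integer time, while $\sigma$, $T$ and $B$
still refer to the stable process.

\begin{thm}\label{thm:rw}
Suppose that $S_n/c(n)$ converges in law to $X_1$ for some $c(n)>0$. Then for all $g\ge0$ and
$k\ge0$,
$$
\PP(N_n\le k)=n^{-\beta+o(1)},\qquad n\to\infty,
$$
where $\beta$ is the exponent of Theorem \ref{thm:main}.
\end{thm}
\begin{proof}
We use the following classical facts (see \cite[Chapter 8]{BGT}, \cite{Sko}). The function
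$c$ may be taken continuous, strictly increasing and regularly varying with index
$1/\alpha$. We have $\EE\max_{j\le n}|S_j|^\theta\le Cc(n)^\theta$ for $0<\theta<\alpha$.
The first strict ascending ladder epoch $\ell$ has a regularly varying tail with index
$-\rho$. Finally, as $g\to\infty$, the process
$g^{-1}(S,S')_{\lfloor tc^{-1}(g)\rfloor}$ converges in law to $(X,Y)$ in the Skorokhod
$J_1$ topology.

\emph{Step 1. One stage.}
Let $W=\sup_{t\le T}(Y_t-\oX_t)$, so that $\{W<1\}\subset\{\sigma>T\}\subset\{W\le1\}$.
The law of $h^{-1/\alpha}W$ does not depend on $h$, so we can choose $h$ with $\PP(W=1)=0$.
For large $g$ put $n_g=\lfloor hc^{-1}(g)\rfloor$ and
\begin{gather*}
T_g=\min\{j>n_g\colon S_j>M_{n_g}\},\qquad D_g=\max_{j\le T_g}\,(|S_j|+|S'_j|),\\
g'=g+S_{T_g}-S'_{T_g},\qquad B_g=(g'/g)\ind_{\{\sigma_1>T_g\}}.
\end{gather*}
Almost surely, $X$ is continuous at $h$, it stays away from the level $\oX_h$ on compact
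subsets of $[h,T)$, and either it is continuous at $T$ or $X_{T-}<\oX_h<X_T$. By
independence, $Y$ is a.s.\ continuous at $T$. At such paths the functional $(T,X_T,Y_T,W)$ is
$J_1$-continuous. Hence, as $g\to\infty$,
\begin{equation}\label{eq:conv}
B_g\to B\ \text{ in law},\qquad \PP(\sigma_1>T_g)\to\PP(\sigma>T)<1.
\end{equation}

The time $T_g$ is the first ladder epoch after $n=n_g$. Let $p_i$ be the probability that $i$
is a ladder epoch, with $p_0=1$. Since $\sum_{i\le n}p_i\,\PP(\ell>n-i)=1$, Potter's bounds
give, for any $\delta>0$ and $j\ge1$,
$$
\PP(T_g>2^jn)=\sum_{i\le n}p_i\,\PP(\ell>2^jn-i)
\le\frac{\PP(\ell>(2^j-1)n)}{\PP(\ell>n)}\le C2^{-j(\rho-\delta)}.
$$
Also $c(2^jn)\le C2^{j(1/\alpha+\delta)}c(n)$. Arguing as in \eqref{eq:D}, we obtain for all
large $g$
\begin{equation}\label{eq:unif}
\EE T_g^z\le Cn_g^z\quad(0<z<\rho),\qquad \EE D_g^\theta\le Cg^\theta\quad(0<\theta<A),
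\end{equation}
with constants independent of $g$. By uniform integrability,
$\EE B_g^\theta\to\EE B^\theta$ for $0<\theta<A$.

\emph{Step 2. Upper bound.}
Let $0<z<\beta$ and $\alpha z<\theta<\alpha\beta$. By \eqref{eq:B} and Step 1 there are
$q<1$ and $g_0$ such that for $g\ge g_0$ we have \eqref{eq:unif}, $\EE B_g^\theta\le q$ and
$\PP(\sigma_1>T_g)\le q$. For $g<g_0$ we set $T_g=T_{g_0}$ and define $D_g$ and $g'$ as
before. For a fixed duration of the stage, both $g'$ and the event $\{\sigma_1>T_g\}$
increase with $g$. So if $F(g)=g^\theta+K$ with $K$ large enough, then
$$
\EE[F(g');\,\sigma_1>T_g]\le q\,(g^\theta+g_0^\theta+K)\le\frac{1+q}2\,F(g),\qquad g\ge0.
$$
Moreover $\EE[T_g^z+D_g^\theta]\le CF(g)$ by \eqref{eq:unif}, because $n_g$ is regularly
varying with index $\alpha$.

On $\{\sigma_1>T_g\}$ the race starts afresh with head start $g'$, and we repeat such stages
until the lead changes. The time $\sigma_1$ is at most the sum of their durations. The gap
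$g_1=S'_{\sigma_1}-g-S_{\sigma_1}$ is at most the displacement $D$ of the last stage. Since
$z<1$, we obtain
$$
\EE[\sigma_1^z+g_1^\theta]\le C\sum_{j\ge0}\Big(\frac{1+q}2\Big)^jF(g)\le C''F(g).
$$
At time $\sigma_1$ the race starts afresh with the roles exchanged and with head start $g_1$.
By induction, $\EE\sigma_{k+1}^z<\infty$ for every $k$. Thus $\PP(N_n\le k)=O(n^{-z})$.

\emph{Step 3. Lower bound.}
It suffices to treat $k=0$. Let $\alpha\beta<\theta<A$, and let $\Pi_j$ be a product of $j$
independent copies of $B$. There are $j\ge1$ and $K>1$ with $\PP(\Pi_j>K)>K^{-\theta}$.
Otherwise $\EE\Pi_j^{\theta'}$ would be bounded in $j$ for $\alpha\beta<\theta'<\theta$,
contrary to \eqref{eq:B}.

Let $P_j(g,x)$ be the probability that $j$ stages pass without a lead change and end with a
gap larger than $xg$. Induction on $j$, using \eqref{eq:conv}, monotonicity in $x$ and
Fatou's lemma, gives
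$$
\liminf_{g\to\infty}P_j(g,x)\ge\PP(\Pi_j>x),\qquad x>0.
$$
So for some $g_*\ge1$ and the $j,K$ chosen above, $P_j(g,K)\ge K^{-\theta}$ for all
$g\ge g_*$.

The steps take both signs. Hence from any $g\ge0$, with positive probability, $S$ moves up
and $S'$ moves down until the gap exceeds $g_*$. After this we use
$\lceil\log c(n)/\log K\rceil$ blocks of $j$ stages. With probability at least a constant
times $c(n)^{-\theta}$, we reach without a lead change a stopping time at which $S$ is at its
maximum and the gap exceeds $c(n)$. The lead then lasts $n$ more steps with probability at
least $\PP(M'_n\le c(n))$, which tends to $\PP(\oY_1\le1)>0$. Thus
$\PP(N_n=0)\ge n^{-\theta/\alpha+o(1)}$, and we let $\theta\downarrow\alpha\beta$.
\end{proof}

\subsection{Mean number of lead changes for symmetric walks}
For the mean of $N_n$ no assumption on the tails is needed. The link between two independent
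maxima and the arcsine law, which we use here, goes back to Doney \cite{Don}. Put
$u_j=\binom{2j}{j}4^{-j}$.

\begin{prop}\label{prop:mean}
Let the step distribution be symmetric and continuous, and let $g=0$. Then
$$
\sum_{j=0}^{n-1}u_j^2-2\le\EE N_n\le\sum_{j=0}^{n-1}u_j^2 .
$$
In particular $\EE N_n=\pi^{-1}\log n+O(1)$, uniformly over all such distributions.
\end{prop}
\begin{proof}
Almost surely, $\Delta_j=0$ only when $M_j=M'_j=0$. By the symmetry between $S$ and $S'$,
the probability of a lead change at time $j$ is therefore
$$
2\,\PP(\Delta_{j-1}\le0<\Delta_j)-\PP(\Delta_{j-1}=0<\Delta_j).
$$
The events in the last term are a.s.\ disjoint, so their probabilities add up to at most $1$.

The sequence $(S'_m,\dots,S'_1,0,S_1,\dots,S_j)$ is a shifted random walk with $m+j$ steps.
By Sparre Andersen's theorem \cite[XII.8]{Fel}, its maximum is at position
$i\in\{0,\dots,m+j\}$ with probability $u_iu_{m+j-i}$. Hence
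$$
\PP(M_j>M'_{j-1})=\frac12,\qquad \PP(M_{j-1}>M'_{j-1})=\frac{1-u_{j-1}^2}{2},
$$
and $\PP(S_j=M_j>M'_m)=u_{j+m}$. So the event $\{M_{j-1}\le M'_{j-1}<M_j\}$ has probability
$u_{j-1}^2/2$. It contains $\{\Delta_{j-1}\le0<\Delta_j\}$, and the difference of the two
events has probability at most
$$
\PP(M'_{j-1}<S_j=M_j\le M'_j)=u_{2j-1}-u_{2j}.
$$
These errors add up to at most $u_1=1/2$, which proves both inequalities. The last assertion
follows from $u_j^2=1/(\pi j)+O(j^{-2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
E.~Ben-Naim and P.~L. Krapivsky.
\newblock Slow kinetics of Brownian maxima.
\newblock {\em Phys. Rev. Lett.}, 113:030604, 2014.

\bibitem{BKR}
E.~Ben-Naim, P.~L. Krapivsky, and J.~Randon-Furling.
\newblock Maxima of two random walks: universal statistics of lead changes.
\newblock {\em J. Phys. A}, 49:205003, 2016. arXiv:1601.02051.

\bibitem{Ber}
J.~Bertoin.
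\newblock {\em L\'evy processes}.
\newblock Cambridge University Press, 1996.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular variation}.
\newblock Cambridge University Press, 1987.

\bibitem{Don}
R.~A. Doney.
\newblock On the maxima of random walks and stable processes and the arc-sine law.
\newblock {\em Bull. London Math. Soc.}, 19(2):177--182, 1987.

\bibitem{Fel}
W.~Feller.
\newblock {\em An introduction to probability theory and its applications}, vol.~II.
\newblock Wiley, New York, second edition, 1971.

\bibitem{Gol}
C.~M. Goldie.
\newblock Implicit renewal theory and tails of solutions of random equations.
\newblock {\em Ann. Appl. Probab.}, 1(1):126--166, 1991.

\bibitem{Kuz}
A.~Kuznetsov.
\newblock On extrema of stable processes.
\newblock {\em Ann. Probab.}, 39(3):1027--1060, 2011.

\bibitem{KK}
A.~Kuznetsov and M.~Kwa\'snicki.
\newblock Spectral analysis of stable processes on the positive half-line.
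\newblock {\em Electron. J. Probab.}, 23, 2018. Numbering as in arXiv:1509.06435.

\bibitem{PS}
C.~Profeta and T.~Simon.
\newblock Persistence of integrated stable processes.
\newblock {\em Probab. Theory Related Fields}, 162:463--485, 2015.

\bibitem{RF}
J.~Randon-Furling.
\newblock From Markovian to non-Markovian persistence exponents.
\newblock {\em Europhys. Lett.}, 109:40015, 2015. arXiv:1412.7393.

\bibitem{R1}
S.~N.~M. Ruijsenaars.
\newblock First order analytic difference equations and integrable quantum systems.
\newblock {\em J. Math. Phys.}, 38:1069--1146, 1997.

\bibitem{R2}
S.~N.~M. Ruijsenaars.
\newblock A generalized hypergeometric function III. Associated Hilbert space transform.
\newblock {\em Comm. Math. Phys.}, 243:413--448, 2003.

\bibitem{SS}
G.~A. Sarkissian and V.~P. Spiridonov.
\newblock The endless beta integrals.
\newblock {\em SIGMA}, 16:074, 2020. arXiv:2005.01059.

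\bibitem{Sko}
A.~V. Skorokhod.
\newblock Limit theorems for stochastic processes with independent increments.
\newblock {\em Theory Probab. Appl.}, 2:138--171, 1957.

\bibitem{St}
J.~V. Stokman.
\newblock Hyperbolic beta integrals.
\newblock {\em Adv. Math.}, 190:119--160, 2005. arXiv:math/0303178.

\bibitem{Wid}
D.~V. Widder.
\newblock {\em The Laplace transform}.
\newblock Princeton University Press, 1941.

\end{thebibliography}
\end{document}
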